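\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\logit}{logit}

\title{Identification of natural indirect effects when unmeasured confounders modify the effect of the mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomizing an exposure does not remove confounding of the mediator-outcome relation. Methods that address this problem through heteroskedasticity of the mediator assume that the mediator acts linearly and does not interact with the unmeasured confounder. We show that both restrictions can be removed when the effect of exposure on the mediator is a random coefficient. The outcome may be an arbitrary function of any number of mediators and a latent rank, plus a constant direct effect. No instrument, proxy or covariate is used. First, if the coefficient is normal, or more generally symmetric after exponential tilting, one moment condition identifies natural direct and indirect effects under confounding of any strength. The direct effect is then a weighted median of outcome differences in pairs matched on the mediator. Second, for such coefficients, the direct effect is identified under all bounded confounding if and only if a Markov chain built from the observed mediator distributions is recurrent. Third, a tail condition gives identification without symmetry. We also treat binary outcomes, exposure-outcome confounding and measurement error, and give a root-$n$ consistent estimator for up to three mediators.
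\end{abstract}

\section{Introduction}

Natural direct and indirect effects divide the effect of an exposure into a part that passes through a mediator and a part that does not (Robins and Greenland, 1992; Pearl, 2001). Their usual identification requires that all common causes of the mediator and outcome be measured, which even a randomized trial cannot ensure. When this is in doubt, one may report a sensitivity analysis (Ding and VanderWeele, 2016) or bring in further variables. Candidates include an instrument for the mediator (Fr\"olich and Huber, 2017), proxies for the confounder (Dukes et al., 2023), and covariates that modify the effect of exposure on the mediator (Ten Have et al., 2007; Zheng and Zhou, 2015; Faleh et al., 2026).

Fulcher et al.\ (2019) showed that further variables are not always needed. Their GENIUS estimator, which builds on Lewbel (2012) and Tchetgen Tchetgen et al.\ (2021), recovers the natural indirect effect when exposure changes the variance of the mediator. Sun and Ye (2023) made the method multiply robust, and Wickramarachchi et al.\ (2023) extended it to several mediators. All three mediation papers take the outcome mean to be linear in the mediator, with a slope that does not depend on the unmeasured confounder. This is a serious restriction. A factor such as underlying frailty, which affects both a biomarker and a clinical outcome, may well change how much the biomarker matters. In Section 5, such a factor gives the GENIUS estimator the wrong sign.

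It is not obvious that the restriction can be lifted. A change in variance supplies one moment equation, enough for one slope. In a related macroeconomic setting, Koles\'ar and Plagborg-M{\o}ller (2024) found that identification through heteroskedasticity does not survive the move to a nonparametric model.

This paper shows that, for mediation, it can. We start from the model commonly used to motivate heteroskedasticity, in which the effect of exposure on the mediator varies between persons independently of the confounder. We use its implications for the whole distribution, and in exchange leave the joint effect of mediator and confounder unrestricted apart from rank similarity. Our main results are a closed-form identification formula (Result 1), a necessary and sufficient condition for identification under a symmetry assumption that includes the normal case (Result 2), and an identification theorem without symmetry (Result 3). The model with a normal random effect covers the mediator distributions simulated in all three mediation papers above.

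Section 2 gives notation and assumptions. Section 3 states the main results and relates them to earlier work. Section 4 treats exposure-outcome confounding and binary outcomes (4.1), measurement error (4.2) and estimation (4.3). Section 5 gives an example. All proofs are in the supplementary materials.

\section{Notation}

Let $A\in\{0,1\}$ be the exposure, $M\in\R^d$ the mediator and $Y$ a real outcome, with counterfactuals $M(a)$ and $Y(a,m)$. Let $U$ be an unmeasured pre-exposure variable of any dimension. If baseline covariates are available, the identification results may be read conditionally on them. The target is
$$NIE=E[Y(1,M(1))-Y(1,M(0))].$$
We assume that outcome means are finite whenever the NIE is mentioned. Write $\bar y_a=E[Y\mid A=a]$, let $f_a$ be the density of $M$ given $A=a$, and put $\Phi_a(m,y)=f_a(m)\Pr(Y\le y\mid A=a,M=m)$. Our model is as follows.

\begin{itemize}
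\item[\textbf{M1.}] $M=M(A)$, $Y=Y(A,M)$ and $0<\Pr(A=1)<1$.
\item[\textbf{M2.}] $A\indep\{U,M(a),Y(a,m):\text{all }a,m\}$.
\item[\textbf{M3.}] $\{Y(a,m):\text{all }a,m\}\indep M(a^*)\mid U$ for $a^*=0,1$.
\item[\textbf{M4.}] Given $U$, $M(1)$ has the same law as $M(0)+B$, where $B\indep(M(0),U)$ has an unknown density $k$.
\item[\textbf{M5.}] $Y(a,m)=\theta a+G(m,V(a,m))$, where $G$ is measurable and each $G(m,\cdot)$ is an increasing bijection from $(0,1)$ to $\R$. The rank $V(a,m)$ is uniform on $(0,1)$, and its law given $U$ does not depend on $(a,m)$.
\end{itemize}

M1--M3 describe a randomized exposure and a mediator confounded by $U$. M4 holds if the individual effect $M(1)-M(0)$ has a density and is independent of $(M(0),U)$. It also holds if $M(a)$ given $U$ is normal with mean $\beta a+s(U)$ and covariance $\Sigma_a$, where $\Sigma_1-\Sigma_0$ is positive definite. If exposure reduces the variance, the arms should be relabeled. M4 is a distributional strengthening of the assumption in Fulcher et al.\ (2019) that $A$ and $U$ do not interact in the mediator mean.

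M5 combines a constant direct effect with rank similarity (Chernozhukov and Hansen, 2005). The function $G(m,\cdot)$ is the quantile function of $Y(0,m)$, and it need not even be continuous in $m$. An example is $Y=\theta A+g_1(M)+g_2(M)\{h(U)+e\}$, with independent noise $e$ and unknown functions $g_1$, $g_2>0$ and $h$. The effect of the mediator may therefore change size and sign with $U$.

We also use the following regularity conditions.

\begin{itemize}
\item[\textbf{P1.}] $k$ is bounded, and is bounded away from zero on some ball $\{|b|<r\}$.
\item[\textbf{P2.}] $f_0$ is positive on a connected open set $\Omega$ and zero elsewhere. Its characteristic function does not vanish throughout any nonempty open set.
\item[\textbf{P3.}] $(M(0),V)$ has a density $p_0(m,v)$ that is positive on $\Omega\times(0,1)$.
\end{itemize}

Here $V$ has the common conditional law in M5 and is independent of the mediators given $U$. By M4, $(M(1),V)$ has density $p_1=k*p_0$, where $*$ denotes convolution in $m$. In particular $f_1=k*f_0$, so $k$ is identified by P2. We call confounding \emph{bounded} if $p_0(v\mid m)=p_0(m,v)/f_0(m)$ is bounded. The bound need not be known.

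Under M3 and M5, $Y(a,M(a^*))$ has the law of $\theta a+G(M(a^*),V)$. Hence the natural direct effect is $\theta$, and
\begin{equation}
NIE=\bar y_1-\bar y_0-\theta. \label{nie}
\end{equation}
Moreover $\Phi_a(m,\theta a+G(m,v))=\int_0^v p_a(m,x)\,dx$. Thus, for almost every $m$ and all $v$,
\begin{equation}
\Phi_1(m,\theta+G(m,v))=\int k(m-m')\,\Phi_0(m',G(m',v))\,dm',\qquad \int\Phi_0(m',G(m',v))\,dm'=v. \label{key}
\end{equation}
Everything in (\ref{key}) other than $(\theta,G)$ is a function of the observed law.

A quantity is \emph{identified} if it has the same value in every model satisfying M1--M5 and P1--P3 that produces the observed law. In Section 3, any further condition on unobserved variables is required of the true model only.

\section{Unmeasured confounding of the mediator-outcome relation}

\subsection{A median formula}

We begin with a symmetry condition on the identified density $k$.

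\begin{itemize}
\item[\textbf{M6.}] There is a $\lambda\in\R^d$ such that $k(b)=e^{2\lambda\cdot b}k(-b)$ for almost all $b$.
\end{itemize}

M6 says that $k$ is an exponential tilt of some symmetric density. Every nondegenerate normal law $N(\beta,\Sigma)$ satisfies it, with $\lambda=\Sigma^{-1}\beta$. Define
$$\pi(m)=e^{-2\lambda\cdot m}f_0(m)f_1(m).$$

\begin{theorem}
Assume M1--M6 and P1--P3. Suppose that $\pi$ is integrable, as is the case if $E[e^{-\lambda\cdot M}\mid A=0]<\infty$. Draw $m$ from the density proportional to $\pi$, and then draw $Y_1$ and $Y_0$ independently from the observed laws of $Y$ given $(A,M)=(1,m)$ and $(A,M)=(0,m)$. Then $\theta$ is the unique median of $Y_1-Y_0$, so that
\begin{equation}
NIE=\bar y_1-\bar y_0-\operatorname{median}(Y_1-Y_0). \label{median}
\end{equation}
In addition, $G(m,\cdot)$ is identified for almost every $m$ with $f_1(m)>0$.
\end{theorem}

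The result places no bound on the strength of confounding. Comparing the arms at a single value of the mediator is subject to collider bias, but with the weights $\pi$ these biases cancel.

To see why, match an unexposed person whose mediator is $m$ with an exposed person whose mediator would have been $m'$ without exposure. The match requires $B=m-m'$. The match with the two roles reversed requires $B=m'-m$, and the factor $e^{-2\lambda\cdot m}$ gives the two matches equal weight. Each member of a pair is therefore equally likely to have the higher rank. Since they share a mediator value, the exposed member has the higher rank exactly when $Y_1-\theta>Y_0$.

The median remains interpretable if the direct effect is not constant. If M5 is weakened to $Y(a,m)=G_a(m,V(a,m))$, then the median lies between the infimum and supremum of the quantile-specific direct effects $G_1(m,v)-G_0(m,v)$.

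\subsection{A necessary and sufficient condition}

Some condition on the mediator distribution is unavoidable. To describe it, define
$$K\phi(m)=\frac{1}{f_1(m)}\int\phi(m')f_0(m')k(m-m')\,dm'=E[\phi(M(0))\mid M(0)+B=m].$$
This is the transition operator of a Markov chain on $\Omega$. Each step treats the current state as an exposed mediator value and draws the unexposed value from which it arose. The chain is determined by $f_0$ and $f_1$. Following the usual potential-theoretic criterion, we call $K$ \emph{transient} if some bounded measurable $\phi$ has $K\phi>\phi$ almost everywhere on $\Omega$, and \emph{recurrent} otherwise.

\begin{theorem}
Fix $k$ and $f_0$ satisfying P1 and P2, and consider models satisfying M1--M5 and P3.
\begin{itemize}
\item[(a)] Suppose that $K$ is transient. For every $\varepsilon>0$ and $t>0$, there are two models with the same observed law, one with $\theta=0$ and no confounding, the other with $\theta=t$ and $|p_0(v\mid m)-1|\le\varepsilon$. If the function $\phi$ witnessing transience has $\int_\Omega(f_0+f_1)/(K\phi-\phi)<\infty$, the models can be chosen with finite means, and their NIEs differ by $t$.
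\item[(b)] Suppose that $K$ is recurrent and M6 holds. Under bounded confounding, $\theta$ and the NIE are identified, as is $G(m,\cdot)$ for almost every $m$ with $f_1(m)>0$.
\end{itemize}
Consequently, under M6, the direct effect is identified in every model with bounded confounding if and only if $K$ is recurrent.
\end{theorem}

In the transient case, arbitrarily weak confounding can hide a direct effect completely. For an explicit threshold, let $f_0(m)=e^{-|m|}/2$ and $B\sim N(\beta,\sigma^2)$. We show in the supplementary materials that the NIE is identified under all bounded confounding if and only if
\begin{equation}
|\beta|\le\sigma^2. \label{threshold}
\end{equation}
The variance condition of Fulcher et al.\ (2019) holds on both sides of this threshold. Unequal variances alone are therefore insufficient once linearity is dropped.

\subsection{Identification without symmetry}

M6 may be replaced by a condition saying that exposure makes extreme mediator values more likely.

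\begin{itemize}
\item[\textbf{M6$'$.}] For some bounded set $D$, $p_1(m,v)>p_0(m,v)$ almost everywhere on $(\Omega\setminus D)\times(0,1)$.
\end{itemize}

\begin{theorem}
Under M1--M5, M6$'$ and P1--P3, $\theta$ and the NIE are identified, as is $G(m,\cdot)$ for almost every $m$ with $f_1(m)>0$.
\end{theorem}

For any $k$ satisfying P1, each of the following implies M6$'$:
\begin{itemize}
\item[(i)] $M(0)$ is bounded;
\item[(ii)] $M(0)=s(U)+Z$, where $s$ is bounded and $Z\indep U$ is nondegenerate normal;
\item[(iii)] $p_0(v\mid m)$ is bounded away from zero and infinity, and $f_0(m)/f_1(m)\to0$ as $|m|\to\infty$ in $\Omega$.
\end{itemize}
Cases (i) and (ii) do not limit how strongly $U$ affects the outcome. In each of Results 1, 2(b) and 3, we prove that $(\theta,G)$ is the only solution of (\ref{key}).

\subsection{Related literature}

The exposure can be viewed as a binary instrument for the mediator that violates the exclusion restriction. Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015) identify a nonseparable outcome function with a \emph{valid} binary instrument. They assume that the first stage is monotone in a scalar disturbance, so that $M(1)$ is a function of $M(0)$, and they iterate this function towards a fixed point. Ishihara (2021) studies the failure of identification when there is no fixed point, and Gunsilius (2023) treats several endogenous variables. D'Haultf{\oe}uille et al.\ (2024) relax the exclusion restriction under a monotone first stage, using points at which the instrument is locally irrelevant. Without a first-stage model, Loh (2019) obtains generic identification of an additive regression with a valid discrete instrument.

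Under M4, $M(1)$ is not a function of $M(0)$, and the rank of the mediator is not a control variable. The chain $K$ takes the place of the deterministic iteration, and recurrence takes the place of the fixed point.

Several of our tools are borrowed. Recurrence of an associated Markov process appears in the admissibility theory of Brown (1971) and Eaton (1992). The cutoff functions in the proof of Result 2(b) are standard for Dirichlet forms (Fukushima et al., 2011); the step specific to our problem is an inequality for rank inversions that lets them be used on the nonlinear equation (\ref{key}). The proof of Result 3 is in the spirit of the sliding method (Berestycki and Nirenberg, 1991).

\section{Extensions and estimation}

\subsection{Exposure-outcome confounding and binary outcomes}

The argument behind Result 3 also applies to models for the outcome mean. These need neither rank similarity nor a continuous outcome. As in Fulcher et al.\ (2019), they permit a second unmeasured variable $W$ that confounds the exposure-outcome relation.

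\begin{itemize}
\item[\textbf{M2$'$.}] $(A,W)\indep(U,M(0),M(1))$.
\item[\textbf{M3$'$.}] $\{Y(a,m):\text{all }a,m\}\indep(A,M(a^*))\mid U,W$ for $a^*=0,1$.
\end{itemize}

Let $\mu_a(m)=E[Y\mid A=a,M=m]$.

\begin{theorem}
Assume M1, M2$'$, M3$'$, M4, P1 and P2.
\begin{itemize}
\item[(a)] Suppose that $E[Y(a,m)\mid U,W]=g(m)+h(U)+\delta(a,W)$, with $g(M(a))$, $h(U)$ and $\delta(a,W)$ integrable, and that $f_1>f_0$ on $\Omega$ outside a bounded set. There is exactly one constant $\alpha$ for which
$$\mu_1-\mu_0=\alpha+KH-H\quad\text{almost everywhere on }\Omega$$
has a solution $H\in L^1(f_0)$, and $NIE=\bar y_1-\bar y_0-\alpha$.
\item[(b)] Suppose that $E[Y(a,m)\mid U,W]=g(m)h(U)\delta(a,W)$ with positive factors, that $h$ is bounded away from zero and infinity, and that $f_0/f_1\to0$ as $|m|\to\infty$ in $\Omega$. There is exactly one constant $\rho$ for which
$$\mu_1/\mu_0=\rho\,KH/H\quad\text{almost everywhere on }\Omega$$
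has a positive solution $H\in L^1(f_0)$. The NIE on the risk ratio scale is
$$\frac{E[Y(1,M(1))]}{E[Y(1,M(0))]}=\frac{\bar y_1}{\rho\,\bar y_0}.$$
\end{itemize}
\end{theorem}

Part (b) addresses a difficulty raised by Sun and Ye (2023): the standard risk ratio formulas assume a homoskedastic normal mediator, which is incompatible with identification through heteroskedasticity. Here $1/\rho$ is the eigenvalue of the observable operator $(\mu_0/\mu_1)K$ that has a positive eigenfunction. Positive eigenfunctions play a similar role in asset pricing (Hansen and Scheinkman, 2009).

\subsection{Measurement error of the mediator}

Suppose now that $M^*$ is observed in place of $M$.

\begin{itemize}
\item[\textbf{E1.}] $M^*=M+\epsilon$, where $\epsilon$ is independent of all other variables, and its characteristic function does not vanish throughout any nonempty open set.
\end{itemize}

If the law of $\epsilon$ is known, deconvolution recovers the law of $(A,M,Y)$ and Results 1--4 apply unchanged. The next result takes that law to be unknown. For any variable $X$, write
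$$E_\lambda[X\mid A=a]=E[Xe^{-\lambda\cdot M^*}\mid A=a]\,/\,E[e^{-\lambda\cdot M^*}\mid A=a].$$

\begin{theorem}
Assume E1.
\begin{itemize}
\item[(a)] Under the conditions of Result 1, 2(b) or 3, $k$ is identified. The function $G(m,\cdot)$ is the same for almost all $m$ with $f_1(m)>0$ if and only if, for some $t$, the law of $(M^*,Y-t)$ given $A=1$ equals that of $(M^*+B,Y)$ given $A=0$, with $B\sim k$ drawn independently.
\item[(b)] Assume M1, M2$'$, M3$'$, M4 and P1, and let
$$E[Y(a,m)\mid U,W]=h_0(U)+h_1(U)\cdot m+\delta(a,W).$$
Suppose that $Y$, $h_0(U)$ and $h_1(U)$ are square integrable and that $M^*$ has an everywhere finite moment generating function. Then exactly one $\lambda$ satisfies $E_\lambda[M^*\mid A=1]=E_\lambda[M^*\mid A=0]$, and for this $\lambda$,
$$NIE=\bar y_1-\bar y_0-\{E_\lambda[Y\mid A=1]-E_\lambda[Y\mid A=0]\}.$$
\end{itemize}
\end{theorem}

By part (a), the observed law determines whether the mediator affects the outcome distribution at all. Part (b) allows the three sources of bias considered by Fulcher et al.\ (2019), and also lets the slope depend arbitrarily on $U$. It does not require M6.

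\subsection{Estimation}

We return to Result 1, with $n$ independent and identically distributed observations of $(A,M,Y)$. Let $L$ be a bounded, even, compactly supported probability density, and let $L_\tau(x)=\tau^{-d}L(x/\tau)$. Define $\hat\theta$ as a weighted median of the differences $Y_i-Y_j$ over all pairs with $A_i=1$ and $A_j=0$, using the weights
$$L_\tau(M_i-M_j)\exp\{-\hat\lambda\cdot(M_i+M_j)\}.$$
Let $\widehat{NIE}$ be the difference in sample mean outcomes minus $\hat\theta$. This combines the estimator of Hodges and Lehmann (1963) with kernel matching of pairs, as in Honor\'e and Powell (2005). No outcome model is fitted.

For independent exposed and unexposed observations $(M_1,Y_1)$ and $(M_0,Y_0)$, set
$$\Psi(x,t)=\int e^{-\lambda\cdot(2m+x)}f_1(m+x)f_0(m)\,E[\sgn(Y_1-Y_0-t)\mid M_1=m+x,M_0=m]\,dm.$$

\begin{itemize}
\item[\textbf{R1.}] $E[Y^2]<\infty$, and $(1+e^{-2\lambda\cdot m})e^{\eta|m|}f_a(m)$ is bounded for some $\eta>0$ and $a=0,1$.
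\item[\textbf{R2.}] $\Psi$ is twice continuously differentiable near $(0,\theta)$, and $\gamma=-\partial_t\Psi(0,\theta)>0$.
\item[\textbf{R3.}] $\hat\lambda-\lambda=n^{-1}\sum_i\xi(A_i,M_i)+o_p(n^{-1/2})$, where $\xi$ has mean zero and finite variance.
\end{itemize}

For normal $k$, R1 and the delta method give R3 for $\hat\lambda=(\hat\Sigma_1-\hat\Sigma_0)^{-1}(\bar M_1-\bar M_0)$, where $\bar M_a$ and $\hat\Sigma_a$ are the sample mean and covariance of the mediator in arm $a$.

\begin{theorem}
Assume R1--R3 and the conditions of Result 1. Let $d\le3$, $n\tau^d\to\infty$ and $n\tau^4\to0$. Then $\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_i\iota_i+o_p(1)$, where
$$\iota=\frac1\gamma\left\{\frac{A\,\ell_1(M,Y)}{\Pr(A=1)}+\frac{(1-A)\,\ell_0(M,Y)}{\Pr(A=0)}-2E[M\ell_1(M,Y)\mid A=1]\cdot\xi(A,M)\right\},$$
$$\ell_1(m,y)=e^{-2\lambda\cdot m}\{2\Phi_0(m,y-\theta)-f_0(m)\},\qquad \ell_0(m,y)=e^{-2\lambda\cdot m}\{f_1(m)-2\Phi_1(m,y+\theta)\}.$$
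Consequently $\sqrt n(\widehat{NIE}-NIE)$ converges in law to a centered normal variable.
\end{theorem}

\section{An example}

The limits of the competing estimators can be computed exactly in the following model. Let $A$ be Bernoulli$(1/2)$ and let $U,Z,e$ be standard normal, all independent. Set
$$M=A+U+\tfrac12(1+A)Z,\qquad Y=A+e^{-M}(U+e).$$
Then $\theta=1$, $k$ is the $N(1,3/4)$ density, and $\lambda=4/3$. The mediator variances are $v_0=5/4$ and $v_1=2$, and $E[U\mid A=a,M]=(M-a)/v_a$. It follows that
$$\bar y_a=a-e^{-a+v_a/2},\qquad \operatorname{cov}(M,Y\mid A=a)=(1+v_a)e^{-a+v_a/2}.$$
The GENIUS limit is the between-arm difference in these covariances divided by $v_1-v_0$, since the mean effect of $A$ on $M$ is one. Table 1 shows that it has the wrong sign.

\begin{table}[h]
\centering
\caption{Population value of each formula. The true NIE is $e^{5/8}-1\approx0.87$.}
\begin{tabular}{lcr}
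\hline
Method & Exact value & Rounded\\
\hline
Mediation formula, ignoring $U$ & $\tfrac98e^{5/8}-1$ & $1.10$\\
GENIUS & $4-3e^{5/8}$ & $-1.60$\\
Median formula (\ref{median}) & $e^{5/8}-1$ & $0.87$\\
\hline
\end{tabular}
\end{table}

The last row can be checked directly. The density proportional to $\pi$ is normal with mean $-5/3$. In a matched pair, $Y_1-Y_0-1$ has the sign of the difference between the two values of $U+e$. Given $m$, this difference is normal with constant variance and mean $(m-1)/2-4m/5$. That mean vanishes at $m=-5/3$, so after averaging over $\pi$ the difference is a centered normal variable. The median of $Y_1-Y_0$ is therefore one.

\section{Discussion}

When the effect of exposure on the mediator is a random coefficient, a two-arm trial can identify natural indirect effects even though an unmeasured variable both confounds and modifies the effect of the mediator. It can also identify the distribution of $Y(a,m)$, for any number of mediators. Under M6 and bounded confounding, whether this is guaranteed is decided by the two mediator distributions alone.

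The assumptions remain substantive. M4 rules out modification by $U$ of the effect of exposure on the mediator. Its consequence $f_1=k*f_0$ can be examined in data, as can M6, but M4 itself cannot be verified. Point identification also retains the assumption that exposure and mediator do not interact. Our model is more general than that of Fulcher et al.\ (2019) in the form of the mediator's effect and more restrictive in its distributional requirements, so neither contains the other. We expect the weights in Section 4.3 to be unstable when the mean effect on the mediator is large relative to its variance, and we have not studied finite-sample performance.

Two questions are left open. We do not know whether recurrence suffices without M6 or M6$'$. Nor have we shown that the NIE is point identified under M5 when the law of the measurement error is unknown.

\newpage
\begin{center}
{\Large\textit{Supplementary Materials}}
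\end{center}

\section*{Proofs for all results}

\subsection*{Preliminaries}

Since $k$ is bounded, $k*z$ is bounded and continuous for every integrable $z$. By P1, if $z\ge0$ and $k*z(m)=0$, then $z=0$ almost everywhere on the open ball $N(m)$ of radius $r$ about $m$. In particular, $f_1>0$ on the closure of $\Omega$. By P3, $p_1(m,\cdot)>0$ whenever $f_1(m)>0$. For such $m$, $\Phi_1(m,\cdot)$ is continuous and strictly increasing.

Call $(\tilde\theta,\tilde G)$ a \emph{solution} if it satisfies (\ref{key}), $\tilde G$ is measurable, and each $\tilde G(m,\cdot)$ is an increasing bijection from $(0,1)$ to $\R$. Every model producing the observed law gives a solution. It suffices to show that any solution has $\tilde\theta=\theta$ and $\tilde G(m,\cdot)=G(m,\cdot)$ for almost every $m\in\Omega$. Indeed, the right side of the first equation in (\ref{key}) is then determined, so the equality extends to almost every $m$ with $f_1(m)>0$. The NIE follows from (\ref{nie}). Inverses of $G$ and $\tilde G$ refer to the second argument.

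\subsection*{Result 1}

Write $z=(m,v)$ and $z'=(m',x)$ for points of $\Omega\times(0,1)$, and define
$$d\Pi=e^{-2\lambda\cdot m}k(m-m')\,p_0(z)\,p_0(z')\,dz\,dz'.$$
By M6, $e^{-2\lambda\cdot m}k(m-m')=e^{-\lambda\cdot(m+m')}\{k(m-m')k(m'-m)\}^{1/2}$. Hence $\Pi$ is invariant under exchange of $z$ and $z'$. Its $m$-marginal is $\pi$, and its total mass is at most $(\sup k)E[e^{-\lambda\cdot M}\mid A=0]^2$.

Since $p_1=k*p_0$, the pair in Result 1 satisfies
$$E[\sgn(Y_1-Y_0-t)]\int\pi=\int\sgn\{\theta-t+G(m,x)-G(m,v)\}\,d\Pi.$$
At $t=\theta$ the integrand is $\sgn(x-v)$, which is antisymmetric, so the integral is zero. Given $m\in\Omega$, both $Y_0$ and $Y_1$ have continuous, strictly increasing distribution functions. So does $Y_1-Y_0$, and $\theta$ is its unique median.

For the remark following Result 1, the integrand becomes $\sgn\{G_1(m,x)-G_0(m,v)-t\}$. It is at least $\sgn(x-v)$ if $t\le\inf(G_1-G_0)$, and at most $\sgn(x-v)$ if $t\ge\sup(G_1-G_0)$.

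Identification of $G$ is case (i) of the next lemma. For $\zeta:\Omega\to[0,1]$, put
$$\mathcal E(\zeta)=\tfrac12\iint\{\zeta(m)-\zeta(m')\}^2e^{-2\lambda\cdot m}k(m-m')f_0(m)f_0(m')\,dm\,dm'.$$

\begin{lemma}
Assume M1--M6 and P1--P3. Suppose that either
\begin{itemize}
\item[(i)] $\pi$ is integrable; or
\item[(ii)] $p_0(v\mid m)\le\Lambda<\infty$, and there are $\zeta_n:\Omega\to[0,1]$ with $\int\zeta_n\pi<\infty$, $\zeta_n\to1$ almost everywhere, and $\mathcal E(\zeta_n)\to0$.
\end{itemize}
Then every solution has $\tilde\theta=\theta$ and $\tilde G(m,\cdot)=G(m,\cdot)$ for almost every $m\in\Omega$.
\end{lemma}

\noindent\emph{Proof.} Replacing $(Y,V)$ by $(-Y,1-V)$ if necessary, assume $\tilde\theta\ge\theta$. Let
$$\psi(m,v)=\tilde G^{-1}(m,G(m,v))$$
be the rank that the solution assigns to a person of true rank $v$. It is continuous and strictly increasing in $v$. Put
$$\Delta(z)=\Phi_1(m,\tilde\theta+G(m,v))-\Phi_1(m,\theta+G(m,v))\ge0.$$
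If $\tilde\theta>\theta$, then $\Delta>0$ on $\Omega\times(0,1)$. Apply (\ref{key}) to the solution at rank $\psi(z)$ and to the truth at rank $v$, and subtract. For almost every $z$,
$$\Delta(z)=\int\big[1\{\psi(z')\le\psi(z)\}-1\{x\le v\}\big]k(m-m')p_0(z')\,dz'.$$

Let $I=\{(z,z'):v<x,\ \psi(z)>\psi(z')\}$ be the set of pairs whose order is inverted. Ties are null, so the bracket equals $1_I(z,z')-1_I(z',z)$ almost everywhere. For any $w\ge0$ with $\int w(z)\,d\Pi<\infty$, symmetry of $\Pi$ gives
$$\int e^{-2\lambda\cdot m}p_0(z)w(z)\Delta(z)\,dz=\int_I\{w(z)-w(z')\}\,d\Pi.$$
Separating positive and negative parts,
\begin{equation}
\int e^{-2\lambda\cdot m}p_0\,w\,\Delta\,dz+\int_I\{w(z')-w(z)\}_+\,d\Pi=\int_I\{w(z)-w(z')\}_+\,d\Pi. \tag{A1}
\end{equation}

In case (i), take $w(z)=v$. The right side of (A1) is zero. In case (ii), take $w_n(z)=\{\zeta_n(m)+v-1\}_+\le\zeta_n(m)$. On $I$,
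$$\{w_n(z)-w_n(z')\}_+\le\{|\zeta_n(m)-\zeta_n(m')|-(x-v)\}_+.$$
Integrating over $x>v$ against $p_0(x\mid m')\le\Lambda$ gives at most $\Lambda\{\zeta_n(m)-\zeta_n(m')\}^2/2$. The right side of (A1) is therefore at most $\Lambda\mathcal E(\zeta_n)$, which tends to zero. Also $w_n(z)\to v$ almost everywhere. In either case, using Fatou's lemma in the second,
$$\int e^{-2\lambda\cdot m}p_0(z)\,v\,\Delta(z)\,dz+\int_I(x-v)\,d\Pi=0.$$
Thus $\tilde\theta=\theta$ and $\Pi(I)=0$.

By P1 and P3, for almost every $(m,m')\in\Omega^2$ with $|m-m'|<r$, we have $\psi(m,v)\le\psi(m',x)$ for almost all $v<x$. Continuity gives $\psi(m,\cdot)\le\psi(m',\cdot)$, and exchanging $m$ and $m'$ gives equality. Since $\Omega$ is connected, for each $v$ the function $\psi(\cdot,v)$ is almost everywhere equal to a constant. The second equation in (\ref{key}), applied to both $G$ and $\tilde G$, shows that this constant is $v$. Taking rational $v$ and using continuity completes the proof. \hfill$\square$

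\subsection*{Result 2}

\emph{Part (a).} We may assume $\varepsilon<1$. Center and rescale $\phi$ so that $\int\phi f_0=0$ and $|\phi|\le\varepsilon$, and put $\kappa=K\phi-\phi$. Define
$$p_0(m,v)=f_0(m)\{1+\phi(m)(1-2v)\}.$$
Its marginals are $f_0$ and the uniform density. The distribution functions of $V$ given $M=m$ in the two arms are
$$R_0(v\mid m)=v+\phi(m)v(1-v),\qquad R_1(v\mid m)=v+K\phi(m)v(1-v).$$

For $m\in\Omega$ with $\kappa(m)>0$, the map $\Gamma_m=R_0^{-1}\circ R_1$ is an increasing bijection of $(0,1)$ with $\Gamma_m(v)>v$. Hence its iterates $\Gamma_m^j(1/2)$ tend to $1$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Let $G(m,\cdot)$ map $[1/2,\Gamma_m(1/2)]$ increasingly and linearly onto $[0,t]$, and extend it by
$$G(m,\Gamma_m(v))=G(m,v)+t.$$
For all other $m$, let $G(m,v)=\logit v$. Then $G$ is measurable, and each $G(m,\cdot)$ is an increasing bijection onto $\R$.

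Draw $(M(0),V)$ from $p_0$, and draw $A$ and $B$ independently. Set $U=V$, $M(1)=M(0)+B$ and $Y(a,m)=ta+G(m,V)$. This model satisfies M1--M5 and P3. For almost every $m\in\Omega$ and every $y=G(m,v)+t$,
$$\Pr(Y\le y\mid A=1,M=m)=R_1(v\mid m)=R_0(\Gamma_m(v)\mid m)=\Pr(Y\le y\mid A=0,M=m).$$
The same observed law is therefore produced by a second model with no direct effect and a rank independent of the mediators. In that model, $\tilde G(m,\cdot)$ is the quantile function of $Y$ given $A=1$ and $M=m$, wherever $f_1(m)>0$.

It remains to check the means. As $\partial_vR_0\le2$, we have $\Gamma_m(v)-v\ge\kappa v(1-v)/2$. Since $\kappa\le2$,
$$\logit\Gamma_m(v)-\logit v\ge\log\{1+\kappa(1-v)/2\}+\log(1+\kappa v/2)\ge\log(1+\kappa/2)\ge\kappa/4.$$
Hence $|G(m,v)|\le t\{1+4|\logit v|/\kappa(m)\}$ almost everywhere on $\Omega$. The conditional densities of $V$ are at most two, so $E|Y|<\infty$ if $\int_\Omega(f_0+f_1)/\kappa<\infty$. By (\ref{nie}), the two NIEs then differ by $t$.

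\medskip
\noindent\emph{Part (b).} We construct the functions required by Lemma 1(ii). Symmetry of $\Pi$ gives $\int(K\zeta)\pi=\int\zeta\pi$ for $\zeta\ge0$. It also gives $\mathcal E(\zeta)=\int\zeta(\zeta-K\zeta)\pi$ for $\pi$-integrable $\zeta$ with values in $[0,1]$.

On $\Omega$ let $\chi=\min(1/2,f_0/\pi)$, so that $0<\chi<1$ and $\int\chi\pi\le1$. Define
$$\zeta_n=\sum_{j\ge0}\{(1-n^{-1})(1-\chi)K\}^j\chi.$$
By induction the partial sums are at most one. Also $\int\zeta_n\pi\le n$ and $\zeta_n=\chi+(1-n^{-1})(1-\chi)K\zeta_n$. The $\zeta_n$ increase to a limit $\zeta$, which satisfies
$$\zeta-K\zeta=\chi K(1-\zeta),\qquad 1-\zeta=(1-\chi)K(1-\zeta).$$

If $K(1-\zeta)$ were positive throughout $\Omega$, then $\phi=-\zeta$ would make $K$ transient. So this continuous function has a zero in $\Omega$. At any zero $m$, we have $\zeta=1$ almost everywhere on $N(m)\cap\Omega$. By the second identity and continuity, $K(1-\zeta)$ then vanishes on $N(m)\cap\Omega$. Its zero set is thus nonempty, open and closed in $\Omega$, and so $\zeta=1$ on $\Omega$.

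Finally, $\zeta_n-K\zeta_n\le\chi(1-K\zeta_n)$. By dominated convergence,
$$\mathcal E(\zeta_n)\le\int\chi(1-K\zeta_n)\pi\to0.$$
Lemma 1 applies. \hfill$\square$

\subsection*{The threshold (\ref{threshold})}

Here $\lambda=\beta/\sigma^2$. If $|\lambda|\le1$, then $e^{-\lambda m}f_0(m)$ is bounded. For $\zeta_n(m)=(1-|m|/n)_+$ and some constant $C$,
$$\mathcal E(\zeta_n)\le C\iint\{\zeta_n(m)-\zeta_n(m-b)\}^2e^{-b^2/(2\sigma^2)}\,dm\,db\le\frac{2C}{n}\int b^2e^{-b^2/(2\sigma^2)}\,db\to0.$$
Lemma 1(ii) gives identification.

Now let $\beta>\sigma^2$; the case $\beta<-\sigma^2$ is its reflection. Given $M(0)+B=m$, the density of $B$ is proportional to $k(b)e^{-|m-b|}$. Its ratio to the density of $B'\sim N(\beta-\sigma^2,\sigma^2)$ is proportional to $e^{b-|m-b|}$, which is nondecreasing in $b$. So this conditional law stochastically dominates that of $B'$.

Choose $s\in(0,1)$ with $q=E[e^{-sB'}]<1$, and let $\phi(m)=1/(1+e^{sm})$. By stochastic dominance and Jensen's inequality,
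$$K\phi(m)\ge E[\phi(m-B')]\ge1/(1+qe^{sm}).$$
Hence $K\phi(m)-\phi(m)\ge(1-q)e^{-s|m|}/4$. Both $f_0$ and $f_1$ are $O(e^{-|m|})$, so Result 2(a) applies with finite means. \hfill$\square$

\subsection*{Result 3}

The following comparison lemma is also used for Result 4. Integrals with reversed limits are signed.

\begin{lemma}
Let $k$ and $\Omega$ be as in P1 and P2, and let $J$ be an open interval. Let $q_0(m,x)$ be positive on $\Omega\times J$ and zero for $m\notin\Omega$, with $\int q_0(m,x)\,dm$ essentially bounded in $x$. Put $q_1=k*q_0$, and suppose that $q_1>q_0$ almost everywhere on $(\Omega\setminus D)\times J$ for a bounded set $D$.

Let $\nu,\nu^*:\Omega\to J$ be measurable, with $\nu$ essentially bounded on bounded sets, and with either $\nu\le\nu^*$ throughout or $\nu\ge\nu^*$ throughout. Set $z_s(m)=\int_s^{\nu(m)}q_0(m,x)\,dx$ on $\Omega$ and $z_s=0$ elsewhere. Suppose that, for some finite $s$ in the closure of $J$, $z_s$ is integrable and
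\begin{equation}
k*z_s(m)=\int_s^{\nu^*(m)}q_1(m,x)\,dx\quad\text{for almost every }m\in\Omega. \tag{A2}
\end{equation}
Then $\nu$ and $\nu^*$ are almost everywhere equal to the same constant.
\end{lemma}

\noindent\emph{Proof.} Reflecting $J$ if necessary, assume $\nu\le\nu^*$. Enlarge $D$ to a ball that meets $\Omega$. Since $q_1=k*q_0$, the hypotheses on $z_s$ hold for every finite $s$ in the closure of $J$. Take $s$ to be the essential supremum of $\nu$ on $D\cap\Omega$, and write $z=z_s$.

We first show that $\nu\le s$ on all of $\Omega$. Let $Q=\{(m,x):m\in\Omega,\ s<x<\nu(m)\}$. For almost every $m$ with $\nu(m)>s$, (A2) gives $k*z_+(m)\ge\int_s^{\nu(m)}q_1(m,x)\,dx$. Therefore
$$\int_Q q_1\le\int k*z_+=\int z_+=\int_Q q_0<\infty.$$
Up to a null set, $Q$ lies in $(\Omega\setminus D)\times J$, where $q_1>q_0$. So $Q$ is null. Thus $\nu\le s$ and $z\le0$ almost everywhere.

Since $k$ is bounded, so is $q_1$. For some constant $C$ and almost every $m\in\Omega$, (A2) now gives
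\begin{equation}
0\le k*|z|(m)\le\int_{\nu(m)}^sq_1(m,x)\,dx\le C\{s-\nu(m)\}. \tag{A3}
\end{equation}
By the choice of $s$, the continuous function $k*|z|$ vanishes at some point of the compact closure of $D\cap\Omega$. If it vanishes at $m$, then $\nu=s$ almost everywhere on $N(m)\cap\Omega$. By (A3) and continuity, it then vanishes on all of $N(m)\cap\Omega$. Its zero set in $\Omega$ is therefore nonempty, open and closed, and so equals $\Omega$. Hence $\nu=s$ and $z=0$ almost everywhere. Since $q_1>0$ on $\Omega\times J$, (A2) gives $\nu^*=s$ almost everywhere. \hfill$\square$

\medskip
To prove Result 3, take a solution and fix $v$. Let $J=(0,1)$, $q_0=p_0$, and
$$\nu(m)=G^{-1}(m,\tilde G(m,v)),\qquad \nu^*(m)=G^{-1}(m,\tilde G(m,v)+\tilde\theta-\theta).$$
These functions are ordered according to the sign of $\tilde\theta-\theta$. We have $z_0(m)=\Phi_0(m,\tilde G(m,v))$, and (A2) with $s=0$ is the first equation in (\ref{key}) for the solution. Lemma 2 gives $\nu=\nu^*$, so $\tilde\theta=\theta$. It also shows that $\nu$ is constant. The constant equals $\int z_0=v$, because $V$ is uniform. Thus $\tilde G(m,v)=G(m,v)$ for almost every $m\in\Omega$. Taking rational $v$ and using continuity proves the result.

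It remains to verify the three sufficient conditions for M6$'$. In case (i), take $D=\Omega$. In case (ii), let $\Sigma$ be the covariance of $Z$. The conditional densities of the mediator given $U=u$ satisfy
$$\frac{f_1(m\mid u)}{f_0(m\mid u)}=\int k(b)\exp\{b^T\Sigma^{-1}(m-s(u))-b^T\Sigma^{-1}b/2\}\,db.$$
By P1, this tends to infinity with $|m|$, uniformly in $u$. M6$'$ follows because $p_a(m,v)=E[f_a(m\mid U)\mid V=v]$. In case (iii), if $\Lambda^{-1}\le p_0(v\mid m)\le\Lambda$, then $p_1\ge f_1/\Lambda>\Lambda f_0\ge p_0$ for large $|m|$ in $\Omega$. \hfill$\square$

\subsection*{Result 4}

Let $\delta_a=E[\delta(a,W)\mid A=a]$ and $H(m)=E[h(U)\mid M(0)=m]$. By M4, $E[h(U)\mid M(1)=m]=KH(m)$.

\medskip
\noindent\emph{Part (a).} By M2$'$ and M3$'$, $\mu_0=g+H+\delta_0$ and $\mu_1=g+KH+\delta_1$. So $H$ solves the equation with $\alpha=\delta_1-\delta_0$, and
$$NIE=E[g(M(1))-g(M(0))]=\bar y_1-\bar y_0-\alpha.$$
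If $(\tilde\alpha,\tilde H)$ also solves it, then $\nu=\tilde H-H$ satisfies $K\nu=\nu+\alpha-\tilde\alpha$. Since $|K\nu|\le(\sup k)\int|\nu|f_0\,/f_1$, the function $\nu$ is essentially bounded on bounded subsets of $\Omega$. Apply Lemma 2 with $J=\R$, $q_0(m,x)=f_0(m)$, $\nu^*=\nu+\alpha-\tilde\alpha$ and $s=0$. It gives $\tilde\alpha=\alpha$.

\medskip
\noindent\emph{Part (b).} Now $\mu_0=\delta_0gH$ and $\mu_1=\delta_1g\,KH$, so $H$ solves the equation with $\rho=\delta_1/\delta_0$. The risk ratio equals
$$\frac{E[g(M(1))h(U)]}{E[g(M(0))h(U)]}=\frac{\bar y_1}{\rho\,\bar y_0}.$$
If $(\tilde\rho,\tilde H)$ is another positive solution, put $\nu=\tilde H/H$ and $\nu^*=(\rho/\tilde\rho)\nu$. Then
$$k*(f_0\tilde H)=\nu^*\,\{k*(f_0H)\}\quad\text{almost everywhere on }\Omega.$$
This is (A2) with $J=(0,\infty)$, $q_0(m,x)=f_0(m)H(m)$ and $s=0$. It also shows that $\nu$ is essentially bounded on bounded sets, since $k*(f_0H)$ is continuous and positive on the closure of $\Omega$. Finally, $q_1\ge f_1\inf h>f_0\sup h\ge q_0$ for large $|m|$ in $\Omega$. Lemma 2 gives $\tilde\rho=\rho$. \hfill$\square$

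\subsection*{Result 5}

\emph{Part (a).} On a dense open set, the characteristic function of $k$ is the ratio of those of $M^*$ in the two arms. So $k$ is identified.

If $G$ does not depend on $m$, the stated equality holds with $t=\theta$, because $p_1=k*p_0$. Conversely, suppose that it holds for some $t$. Cancelling the characteristic function of $\epsilon$ gives the same equality with $M$ in place of $M^*$. Hence $\Phi_1(m,t+y)=\int k(m-m')\Phi_0(m',y)\,dm'$ for almost every $m$ and all $y$.

Let $\tilde G(m,\cdot)$ be the quantile function of $Y$ given $A=0$, for every $m$. It is an increasing bijection onto $\R$ by M5 and P3. Then $(t,\tilde G)$ is a solution. By the uniqueness proved above, $G=\tilde G$ almost everywhere on $\{f_1>0\}$.

\medskip
\noindent\emph{Part (b).} The independent summands $M(0)$, $B$ and $\epsilon$ have everywhere finite moment generating functions. The difference in tilted mediator means is $E[Be^{-\lambda\cdot B}]/E[e^{-\lambda\cdot B}]$. By P1, $\lambda\mapsto E[e^{-\lambda\cdot B}]$ is strictly convex and tends to infinity with $|\lambda|$. So the difference has exactly one zero.

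Define $\delta_a$ as in the proof of Result 4. The factor $E[e^{-\lambda\cdot\epsilon}]$ cancels from the tilted outcome mean, leaving
$$E_\lambda[Y\mid A=a]=\delta_a+\frac{E[\{h_0(U)+h_1(U)\cdot M(a)\}e^{-\lambda\cdot M(a)}]}{E[e^{-\lambda\cdot M(a)}]}.$$
Substitute $M(0)+B$ for $M(1)$. Since $E[Be^{-\lambda\cdot B}]=0$, the fraction is the same in both arms. The difference in tilted outcome means is therefore $\delta_1-\delta_0$. Finally,
$$NIE=E[h_1(U)\cdot\{M(1)-M(0)\}]=\bar y_1-\bar y_0-(\delta_1-\delta_0).\qquad\square$$

\subsection*{Result 6}

Let $n_a$ be the size of arm $a$, and define
$$S_n(t,\lambda')=\frac1{n_1n_0}\sum_{i:A_i=1}\ \sum_{j:A_j=0}L_\tau(M_i-M_j)e^{-\lambda'\cdot(M_i+M_j)}\sgn(Y_i-Y_j-t).$$
Fix $u\in\R$ and put $t_n=\theta+u/\sqrt n$. Given the exposures, $S_n(t_n,\lambda)$ is a two-sample $U$-statistic. Call its kernel $w_n$. By R1, $e^{-\lambda\cdot m}f_a(m)$ and $e^{-2\lambda\cdot m}f_a(m)$ are both $O(e^{-\eta|m|})$.

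\emph{Mean and degenerate part.} Result 1 gives $\Psi(0,\theta)=0$. Since $L$ is even, R2 gives
$$E[w_n]=\int L_\tau(x)\Psi(x,t_n)\,dx=\Psi(0,t_n)+O(\tau^2)=-\gamma u/\sqrt n+o(n^{-1/2}).$$
Also $E[w_n^2]=O(\tau^{-d})$. The degenerate term in the Hoeffding decomposition has conditional variance at most $E[w_n^2]/(n_1n_0)$, so that term is $o_p(n^{-1/2})$.

\emph{Projections.} The expectation of $w_n$ given an exposed observation $(m,y)$ is
$$e^{-\lambda\cdot m}\int L_\tau(m-m')e^{-\lambda\cdot m'}\{2\Phi_0(m',y-t_n)-f_0(m')\}\,dm'.$$
It is bounded by a multiple of $e^{-\lambda\cdot m}$, which is square integrable. It converges to $\ell_1(m,y)$ for almost every $m$ and all $y$. To see this, apply Lebesgue's differentiation theorem at rational values of the second argument of $\Phi_0$, and use monotonicity and continuity in that argument. By dominated convergence, the projection converges in mean square. In the same way, the other projection converges to $\ell_0$. Both limits have mean $\Psi(0,\theta)=0$. Therefore
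$$\sqrt nS_n(t_n,\lambda)=-\gamma u+\frac1{\sqrt n}\sum_i\left\{\frac{A_i\ell_1(M_i,Y_i)}{\Pr(A=1)}+\frac{(1-A_i)\ell_0(M_i,Y_i)}{\Pr(A=0)}\right\}+o_p(1).$$

\emph{Estimation of $\lambda$.} The gradient of $S_n(t_n,\cdot)$ at $\lambda$ has kernel $-(m_1+m_0)w_n$. Its second moment is $O(\tau^{-d})$, and its projections are bounded by a multiple of $(1+|m|)e^{-\lambda\cdot m}$. So the variance of the gradient tends to zero. Since $|m_1-m_0|=O(\tau)$ where $w_n\ne0$, its mean tends to $-2E[M\ell_1(M,Y)\mid A=1]$.

For $|\lambda'-\lambda|\le\eta/4$, the norm of the Hessian is bounded by the $U$-statistic with kernel
$$L_\tau(m_1-m_0)\,|m_1+m_0|^2\exp\{-\lambda\cdot(m_1+m_0)+\eta(|m_1|+|m_0|)/4\},$$
whose mean is bounded by R1. Taylor's theorem and R3 now give
$$\sqrt nS_n(\theta+u/\sqrt n,\hat\lambda)=\gamma(Z_n-u)+o_p(1),\qquad Z_n=n^{-1/2}\sum_i\iota_i.$$

\emph{Conclusion.} The left side is nonincreasing in $u$, and $\gamma(Z_n-u)$ is Lipschitz in $u$ with a fixed constant. By comparison on a finite grid, the remainder is $o_p(1)$ uniformly on bounded intervals. The sequence $Z_n$ is tight. So for each $\varepsilon>0$, with probability tending to one, the left side is positive at $u=Z_n-\varepsilon$ and negative at $u=Z_n+\varepsilon$. On that event $|\sqrt n(\hat\theta-\theta)-Z_n|\le\varepsilon$. The difference in sample means is also asymptotically linear, so (\ref{nie}) and the central limit theorem give the statement for $\widehat{NIE}$. \hfill$\square$

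\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method. \emph{Boletim da Sociedade Brasileira de Matem\'atica} 22.
\item Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Annals of Mathematical Statistics} 42.
\item Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73.
\item D'Haultf{\oe}uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83.
\item D'Haultf{\oe}uille, X., Hoderlein, S. and Sasaki, Y. (2024). Testing and relaxing the exclusion restriction in the control function approach. \emph{Journal of Econometrics} 240.
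\item Ding, P. and VanderWeele, T. J. (2016). Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. \emph{Biometrika} 103.
\item Dukes, O., Shpitser, I. and Tchetgen Tchetgen, E. J. (2023). Proximal mediation analysis. \emph{Biometrika} 110.
\item Eaton, M. L. (1992). A statistical diptych: admissible inferences---recurrence of symmetric Markov chains. \emph{Annals of Statistics} 20.
\item Faleh, R., Morelli, S. and Brandt, H. (2026). Representation learning for semiparametric causal mediation analysis under no essential heterogeneity. arXiv:2607.10540.
\item Fr\"olich, M. and Huber, M. (2017). Direct and indirect treatment effects: causal chains and mediation analysis with instrumental variables. \emph{Journal of the Royal Statistical Society B} 79.
\item Fukushima, M., Oshima, Y. and Takeda, M. (2011). \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter.
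\item Fulcher, I. R., Shi, X. and Tchetgen Tchetgen, E. J. (2019). Estimation of natural indirect effects robust to unmeasured confounding and mediator measurement error. \emph{Epidemiology} 30. arXiv:1808.03692.
\item Gunsilius, F. (2023). A condition for the identification of multivariate models with binary instruments. \emph{Journal of Econometrics} 235. With corrigendum and addendum, arXiv:2607.01429.
\item Hansen, L. P. and Scheinkman, J. A. (2009). Long-term risk: an operator approach. \emph{Econometrica} 77.
\item Hodges, J. L. and Lehmann, E. L. (1963). Estimates of location based on rank tests. \emph{Annals of Mathematical Statistics} 34.
\item Honor\'e, B. E. and Powell, J. L. (2005). Pairwise difference estimators for nonlinear models. In \emph{Identification and Inference for Econometric Models}. Cambridge University Press.
\item Ishihara, T. (2021). Partial identification of nonseparable models using binary instruments. \emph{Econometric Theory} 37. arXiv:1707.04405.
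\item Koles\'ar, M. and Plagborg-M{\o}ller, M. (2024). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. arXiv:2411.10415.
\item Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{Journal of Business and Economic Statistics} 30.
\item Loh, I. (2019). Nonparametric identification and estimation with independent, discrete instruments. arXiv:1906.05231.
\item Pearl, J. (2001). Direct and indirect effects. In \emph{Proceedings of the Seventeenth Conference on Uncertainty in Artificial Intelligence}.
\item Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology} 3.
\item Sun, B. and Ye, T. (2023). Semiparametric causal mediation analysis with unmeasured mediator-outcome confounding. \emph{Statistica Sinica} 33. arXiv:2012.06762.
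\item Tchetgen Tchetgen, E. J., Sun, B. and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. \emph{Statistical Science} 36.
\item Ten Have, T. R., Joffe, M. M., Lynch, K. G., Brown, G. K., Maisto, S. A. and Beck, A. T. (2007). Causal mediation analyses with rank preserving models. \emph{Biometrics} 63.
\item Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83.
\item Wickramarachchi, D. S., Lim, L. H. M. and Sun, B. (2023). Mediation analysis with multiple mediators under unmeasured mediator-outcome confounding. \emph{Statistics in Medicine} 42. arXiv:2205.15206.
\item Zheng, C. and Zhou, X.-H. (2015). Causal mediation analysis in the multilevel intervention and multicomponent mediator case. \emph{Journal of the Royal Statistical Society B} 77.
\end{list}

\end{document}
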